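\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\Co{\mathbb{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The sharp Stein--Tomas inequality over finite fields]{The sharp Stein--Tomas inequality for paraboloids over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constant and all maximizers of the $L^2\to L^r$ Fourier extension inequality from the graph of a nondegenerate quadratic form on $\F_q^d$, for every odd $q$, every dimension $d$ and every real $r\geq 2+4/d$. The maximizers are exactly the gaussians. At the endpoint, this is the finite field counterpart of a conjecture of Hundertmark and Zharnitsky. For $q\geq5$, gaussians remain maximizers down to $r_0=2+\frac4d\log_q(q-1)$. For split forms, isotropic subspaces take over exactly at $r_0$, and we obtain the best constant and the maximizers for every $r>2$. The proofs rest on a sharp inequality for mutually unbiased bases.
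\end{abstract}

\maketitle

\section{Introduction}

The Strichartz inequality for the Schr\"odinger equation says that Fourier extension from the paraboloid in $\mathbb R^{d+1}$ maps $L^2$ into $L^{2+4/d}$. Foschi \cite{Fo07} and Hundertmark--Zharnitsky \cite{HZ06} showed that gaussians are its maximizers when $d\in\{1,2\}$, the two cases in which the exponent is an even integer. The conjecture that this holds for all $d$ \cite[Conjecture 1.7]{HZ06} is, to our knowledge, open; see \cite{GNOS26} for a recent account.

The extension problem over finite fields goes back to Mockenhaupt--Tao \cite{MT04}. Let $q$ be a power of an odd prime, $\chi$ a nonprincipal additive character of $\F_q$, and $Q$ a nondegenerate quadratic form on $\F_q^d$. We equip the paraboloid $\mathbb P_Q:=\{(\xi,Q(\xi)):\xi\in\F_q^d\}$ with its normalized counting measure $\sigma$, and regard functions on $\mathbb P_Q$ as functions of $\xi$. The extension operator is
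\[(f\sigma)^\vee(x,t):=q^{-d}\sum_{\xi\in\F_q^d}f(\xi)\chi(x\cdot\xi+tQ(\xi)),\]
and ${\bf R}^\ast_Q(2\to r)$ denotes the best constant in
\begin{equation}\label{eq_ext}
\|(f\sigma)^\vee\|_{L^r(\F_q^{d+1})}\leq{\bf R}^\ast_Q(2\to r)\|f\|_{L^2(\mathbb P_Q,\sigma)},
\end{equation}
where $\F_q^{d+1}$ carries counting measure.

Gonz\'alez-Riquelme and Oliveira e Silva \cite{GOS24} were the first to put \eqref{eq_ext} in sharp form. They treated $(d,r)=(2,4)$ for $Q=\xi_1^2\pm\xi_2^2$, and $(d,r)=(1,6)$ in characteristic greater than $3$. They also classified the maximizers for $\xi_1^2-\xi_2^2$, and for $\xi_1^2+\xi_2^2$ when $q\equiv1\ (\mathrm{mod}\ 4)$. Later work settled further cones \cite{GI26}, quadrics in $\F_q^3$ \cite{Ro26}, and the moment curve \cite{BCF25,BCF26}. All of these results concern even exponents, for which the problem can be rewritten in terms of convolutions. For $d\geq3$ the Stein--Tomas exponent $2+4/d$ lies strictly between $2$ and $4$, and that route is closed.

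\subsection{Sharp parabolic extension}
By a {\it gaussian} we mean a function
\[f(\xi)=\lambda\chi(a\cdot\xi+cQ(\xi)),\qquad\lambda\in\Co\setminus\{0\},\ a\in\F_q^d,\ c\in\F_q.\]
Nonzero constants are gaussians. Our first result covers the whole Stein--Tomas range.

\begin{theorem}\label{thm1}
Let $d\geq1$ and $2+4/d\leq r<\infty$. For every odd $q$ and every nondegenerate $Q$,
\begin{equation}\label{eq_main}
{\bf R}^\ast_Q(2\to r)^r=1+(q-1)q^{-d(r-2)/2},
\end{equation}
and the maximizers of \eqref{eq_ext} are exactly the gaussians. In particular, in every dimension the inequality
\[\|(f\sigma)^\vee\|_{L^{2+4/d}(\F_q^{d+1})}^{2+4/d}\leq\left(1+\frac1q-\frac1{q^2}\right)\|f\|_{L^2(\mathbb P_Q,\sigma)}^{2+4/d}\]
holds and is sharp.
\end{theorem}

Theorem \ref{thm1} contains \cite[Theorems 1.1--1.4]{GOS24}. At the exponents considered there, it adds the parabola in characteristic $3$ and the missing classifications of maximizers.

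\subsection{Below the Stein--Tomas endpoint}
The form $Q$ is {\it split} if $d$ is even and $Q$ vanishes on a subspace $V$ of dimension $d/2$. In that case we call
\[f(\xi)=\lambda\chi(a\cdot\xi){\bf 1}_{\xi_0+V}(\xi),\qquad\lambda\in\Co\setminus\{0\},\ a,\xi_0\in\F_q^d,\]
a {\it Knapp function}, for any such $V$. Examples of this kind were used in \cite{MT04} to limit the range of extension estimates. Our second result locates the exponent at which they overtake the gaussians. Set
\[r_0:=2+\frac4d\log_q(q-1)<2+\frac4d.\]

\begin{theorem}\label{thm2}
Let $d\geq1$ and $q\geq5$.
\begin{itemize}
\item[(a)] If $r_0\leq r<\infty$, then \eqref{eq_main} holds. The maximizers are the gaussians, together with the Knapp functions when $r=r_0$ and $Q$ is split.
\item[(b)] If $2<r<r_0$, then ${\bf R}^\ast_Q(2\to r)^r\leq q^{1-d(r-2)/4}$, with equality if and only if $Q$ is split. In that case the maximizers are exactly the Knapp functions.
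\end{itemize}
In particular, if $Q$ is split, then for every $2<r<\infty$,
\[{\bf R}^\ast_Q(2\to r)^r=\max\left\{1+(q-1)q^{-d(r-2)/2},\ q^{1-d(r-2)/4}\right\}.\]
\end{theorem}

\begin{remark}
Two cases are left open. We have not proved Theorem \ref{thm2} for $q=3$, where our results stop at $r=2+4/d$. For nonsplit forms and $r<r_0$ we only give an upper bound. An exact answer there would settle the $L^2$ restriction problem for these paraboloids; see \cite{Le26} for recent work on that problem.
\end{remark}

\subsection{Mutually unbiased bases}
Orthonormal bases $(b_{j,x})_x$, $1\leq j\leq m$, of an $N$-dimensional complex Hilbert space are {\it mutually unbiased} if $|\langle b_{i,x},b_{j,x'}\rangle|^2=1/N$ whenever $i\neq j$. A unit vector $\psi$ is {\it flat} if every nonzero coefficient $\langle\psi,b_{j,x}\rangle$, in every one of the bases, has modulus $N^{-1/4}$. The unimodular gaussians with $\lambda=1$ form $q$ mutually unbiased bases, as in Wootters--Fields \cite{WF89}. Both theorems above are consequences of the following one.

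\begin{theorem}\label{thm3}
Consider $m\geq3$ mutually unbiased bases in dimension $N\geq3$. Let $\rho>0$ and $y:=N^{-\rho/4}$. Assume one of the following:
\begin{itemize}
\item[(i)] $\rho\geq4$; or $\rho>2$ and $N\geq4$;
\item[(ii)] $\rho\leq2$, and either $m\geq5$ and $(m-1)y\leq1$, or $m=3$ and $y\leq1/3$.
\end{itemize}
Then every unit vector $\psi$ satisfies
\begin{equation}\label{eq_mub}
\sum_{j=1}^m\sum_x|\langle\psi,b_{j,x}\rangle|^{2+\rho}\leq1+(m-1)y^2.
\end{equation}
Equality holds if and only if $\psi$ is a multiple of some $b_{j,x}$, or $(m-1)y=1$ and $\psi$ is flat.
\end{theorem}

For $\rho=2$, inequality \eqref{eq_mub} is known for all $m$ and $N$, by work of Larsen \cite{La90} and Wu--Yu--M\o lmer \cite{WYM09}. It already yields the value of ${\bf R}_Q^\ast(2\to4)$. Rastegin \cite{Ra13,Ra23} deduced bounds for $\rho<2$ from the case $\rho=2$, in the language of Tsallis entropies. A deduction of this kind cannot reach \eqref{eq_mub} at the Stein--Tomas exponent for $d\geq3$: H\"older's inequality, for instance, gives a bound of order $q^{1-2/d}$.

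Case (i) does follow from $\rho=2$, by comparing with two-valued distributions in the manner of Harremo\"es--Tops\o e \cite{HT01}. The main work is in case (ii). We test the Euler--Lagrange equation against a single basis vector, and find that a maximizer which is not itself a basis vector has no large coefficient. We then show that such a maximizer must be flat. For small $\rho$ this requires an operator inequality, Proposition \ref{prop_op}.

\medskip
{\bf Overview.} In \S\ref{sec_prelim} we translate \eqref{eq_ext} into the language of unbiased bases and record the Euler--Lagrange equation. The operator inequality is the subject of \S\ref{sec_op}. Theorem \ref{thm3} is proved in \S\ref{sec_thm3}, and Theorems \ref{thm1} and \ref{thm2} in \S\ref{sec_thm12}.

\section{Notation and preliminaries}\label{sec_prelim}

\subsection{Notation}
Inner products are linear in the first slot. Inequalities between self-adjoint operators are meant in the sense of quadratic forms. A function $h$ is {\it operator monotone} on an interval if $A\leq B$ implies $h(A)\leq h(B)$ whenever both spectra lie in that interval. This holds for increasing fractional linear maps with no pole in the interval. By the L\"owner--Heinz theorem, it also holds for $z\mapsto z^\theta$ on $(0,\infty)$ when $0<\theta\leq1$; see \cite[Chapter V]{Bh97}.

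\subsection{Gaussians as unbiased bases}
Let $N=q^d$, and let $B$ be the symmetric bilinear form with $B(\xi,\xi)=Q(\xi)$. For $(t,x)\in\F_q\times\F_q^d$, put
\[b_{t,x}(\xi):=\chi(-2B(x,\xi)-tQ(\xi)).\]
For each $t$, these functions form an orthonormal basis of $L^2(\mathbb P_Q,\sigma)$. Their nonzero multiples are the gaussians. Completing the square gives, for $s\neq t$,
\begin{equation}\label{eq_kernel}
\langle b_{s,x'},b_{t,x}\rangle=\frac{S_{t-s}}N\,\chi\left(-\frac{Q(x-x')}{t-s}\right),\qquad S_\tau:=\sum_\xi\chi(\tau Q(\xi)).
\end{equation}
Since $|S_\tau|=\sqrt N$ for $\tau\neq0$, the $q$ bases are mutually unbiased. After an invertible linear change of the variable $x$, the function $(f\sigma)^\vee(x,t)$ becomes $\langle f,b_{t,x}\rangle$. Hence
\begin{equation}\label{eq_dict}
\|(f\sigma)^\vee\|_{L^r(\F_q^{d+1})}^r=\sum_{t,x}|\langle f,b_{t,x}\rangle|^r.
\end{equation}

The next proof begins with the usual analysis of equality in the Donoho--Stark uncertainty principle \cite{DS89}.

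\begin{lemma}\label{lem_flat}
A unit vector $f\in L^2(\mathbb P_Q,\sigma)$ is flat for these bases if and only if $Q$ is split and $f$ is a Knapp function.
\end{lemma}

\begin{proof}
Write $u_t(x):=\langle f,b_{t,x}\rangle$. If $f$ is a Knapp function, then $Q$ is affine on $\xi_0+V$. So $|u_t|$ is a multiple of the indicator of a coset of $V$, and $f$ is flat.

Conversely, let $f$ be flat. The support $E_t$ of $u_t$ has $\sqrt N$ elements. For $t\neq0$, identity \eqref{eq_kernel} gives
\[u_t(x)=\frac{S_t}N\sum_{x'\in E_0}u_0(x')\chi(-Q(x-x')/t).\]
If $x\in E_t$, the triangle inequality is an equality here, so the summand does not depend on $x'\in E_0$. Let $H$ be the additive group generated by $E_0-E_0$. Fixing $\tilde x\in E_t$ and letting $x$ range over $E_t$, we obtain $\sqrt N$ distinct characters $\chi(2B(x-\tilde x,\cdot)/t)$ which are trivial on $H$. Thus $|H|\leq\sqrt N$, and $E_0$ is a coset $x_0+H$.

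The constancy of the summand now says that
\[u_0(x_0+h)=u_0(x_0)\chi(Q(h)/t)\chi_t(h),\qquad h\in H,\]
for some character $\chi_t$ of $H$. Every $c\in\F_q$ has the form $1/t-1/t'$, so $\chi(cQ(\cdot))$ is a character of $H$ for every $c$. Therefore $B$ vanishes on $H\times H$, and so on the $\F_q$-span $V$ of $H$. Nondegeneracy gives $\dim V\leq d/2$, whence $V=H$ and $\dim V=d/2$. So $u_0$ is a multiple of a character restricted to $x_0+V$. Since $V$ is its own orthogonal complement, Fourier inversion shows that $f$ is a Knapp function.
\end{proof}

\subsection{The Euler--Lagrange equation}\label{sec_EL}
Return to the setting of Theorem \ref{thm3}. Let $\Lambda$ be the maximum of the left-hand side of \eqref{eq_mub} over unit vectors, and let $\psi$ attain it. Write
\[\psi_j(x):=\langle\psi,b_{j,x}\rangle,\quad P_j(x):=|\psi_j(x)|^2,\quad W_j(x):=|\psi_j(x)|^\rho,\quad A_j:=\sum_xP_j(x)W_j(x).\]
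Each $P_j$ is a probability vector, and $\Lambda=\sum_jA_j$. We also write $W_j$ for the operator with $W_jb_{j,x}=W_j(x)b_{j,x}$. By Lagrange multipliers,
\begin{equation}\label{eq_EL}
\sum_{j=1}^mW_j\psi=\Lambda\psi.
\end{equation}
Put $\kappa:=(m-1)y^2$. The left-hand side of \eqref{eq_mub} equals $1+\kappa$ at a basis vector and $my$ at a flat vector. Since $1+\kappa-my=(1-y)(1-(m-1)y)$, under assumption (ii) we have
\begin{equation}\label{eq_basic}
\Lambda\geq1+\kappa\geq my,\qquad\frac\kappa{\Lambda^2}\leq\frac{m-1}{m^2},\qquad\kappa\leq\frac14,
\end{equation}
and $\kappa\leq2/9$ if $m=3$.

\begin{lemma}\label{lem_point}
Let $a=|\psi_j(x)|>0$ and $w=a^\rho$. There is a complex function $\Phi$ on a finite set whose averages satisfy
\[\E\Phi=a,\qquad\E|\Phi|^2=1,\qquad\kappa\,\E|\Phi|^{2+\rho}=\Lambda-A_j,\qquad\kappa\,\E(|\Phi|^\rho\Phi)=(\Lambda-w)a.\]
\end{lemma}

\begin{proof}
Multiply $\psi$ by a unimodular constant so that $\psi_j(x)=a$, and let $b=b_{j,x}$. For $i\neq j$, define $\Phi(i,x'):=\psi_i(x')/\langle b,b_{i,x'}\rangle$. Then $|\Phi|^2=NP_i(x')$, which gives the second and third identities. Also $\psi_i(x')\langle b_{i,x'},b\rangle=\Phi(i,x')/N$, and summing over $x'$ gives the first. The fourth follows in the same way by pairing \eqref{eq_EL} with $b$.
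\end{proof}

\section{An operator inequality}\label{sec_op}

In this section $0<y<1$ and $k\geq1$ are real numbers, $\eta:=y^k$, and
\[g(z):=\left(\frac{z+\eta}{1+\eta z}\right)^{1/k},\qquad z\geq0.\]
The function $g$ is operator monotone on $(0,\infty)$, maps this interval onto $(y,1/y)$, and satisfies $g(1/z)=1/g(z)$.

In the next proof, unbiasedness enters through the trace of a product, as in the proof of the entropic uncertainty principle by Frank--Lieb \cite{FL12}. The passage from pairs to $m$ operators is modelled on the Faddeev equations \cite{Fa61}.

\begin{proposition}\label{prop_op}
Consider $m$ mutually unbiased bases in dimension $N$, and let $(m-1)y\leq1$. For each $j$, let $Z_j\geq0$ be diagonal in the $j$-th basis, with trace $\sqrt N$. Then
\[\sum_{j=1}^mg(Z_j)\leq\big(y^{-1}+(m-1)y\big)I.\]
\end{proposition}

\begin{proof}
By continuity we may assume that each $Z_j$ is invertible. For $i\neq j$, unbiasedness gives $\operatorname{tr}(Z_iZ_j)=1$. Hence $Z_j^{1/2}Z_iZ_j^{1/2}\leq I$, that is, $Z_i\leq Z_j^{-1}$.

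The function $h:=(g-y)/(1-yg)$ is positive and operator monotone on $(0,\infty)$, and $h(1/z)=1/h(z)$. So the operators $T_j:=h(Z_j)$ satisfy $T_i\leq T_j^{-1}$, which means that $\|T_i^{1/2}T_j^{1/2}\|\leq1$.

Let $U_j:=(g(Z_j)-yI)/(y^{-1}-y)$. Then $0<U_j<I$ and $U_j^2T_j^{-1}=y(U_j-U_j^2)$. For $i\neq j$ and any vector $\phi$,
\[|\langle U_i\phi,U_j\phi\rangle|\leq\|T_i^{-1/2}U_i\phi\|\,\|T_j^{-1/2}U_j\phi\|\leq\frac y2\big\langle(U_i-U_i^2+U_j-U_j^2)\phi,\phi\big\rangle.\]
Summing over $i\neq j$, we see that $U:=\sum_jU_j$ satisfies
\[U^2\leq\sum_jU_j^2+(m-1)y\sum_j(U_j-U_j^2)\leq U.\]
Thus $U\leq I$, which is the claim.
\end{proof}

To apply the proposition, we need $g$, in a suitable variable, to lie above a line of slope greater than one.

\begin{lemma}\label{lem_line}
Let $n=k+1$ and $w_1=20^{-1/n}$. Assume that $y\leq1/3$ and $w_1\geq\max\{1/2,2y\}$. Then $\gamma:=\frac nk\cdot\frac{1-\eta}{1+\eta}$ exceeds $1$, and
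\[g(X^n)>1+\gamma(X-1)\qquad\text{for }0\leq X\leq w_1/y,\ X\neq1.\]
\end{lemma}

\begin{proof}
We have $n\geq\log_220>4$, so $(2k+1)\eta\leq(2k+1)3^{-k}<1$. This is equivalent to $\gamma>1$. Write $\ell:=1+\gamma(X-1)$.

First let $X=w_1/y\geq2$, and put $u:=1-1/X\geq1/2$. Then $\eta X^k=1/(20w_1)\leq1/10$. Also $\ell\leq X(1+u/k)$, because $\gamma\leq n/k$. The function $e^{-u}+u$ is increasing and exceeds $1.1$ at $u=1/2$. Therefore
\[g(X^n)^k>\frac{X^k}{X^{-1}+\eta X^k}\geq\frac{X^k}{1.1-u}>X^ke^u\geq\ell^k.\]
This proves the claim at the right endpoint, and shows that $\ell<1/y$ on the whole interval.

The claim is clear where $\ell\leq y$, since $g(X^n)>y$ for $X>0$, and $\ell<0$ at $X=0$. Where $\ell>y$, write $\ell=e^s$. The claim is then equivalent to the positivity of
\[D(s):=n\log\frac{e^s+\gamma-1}\gamma-\log\frac{e^{ks}-\eta}{1-\eta e^{ks}}.\]
We have $D(0)=0$ and
\[D'(s)=\frac n{1+(\gamma-1)e^{-s}}-\frac{k(1-\eta^2)}{1+\eta^2-2\eta\cosh ks}.\]
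Both fractions are positive, so $D'(s)$ has the sign of
\[\frac{1+\eta^2-2\eta\cosh ks}{k(1-\eta^2)}-\frac{1+(\gamma-1)e^{-s}}n.\]
This function is strictly concave, vanishes at $s=0$, and has positive derivative there. Hence $D$ decreases for $s<0$. For $s>0$ it first increases and then possibly decreases. Since $D$ is positive at the right endpoint, it is positive at every $s\neq0$ in the interval.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec_thm3}

We keep the notation of \S\ref{sec_EL}. The values computed there show that the vectors listed in the theorem give equality. It remains to prove that every maximizer $\psi$ is one of them.

Under assumption (ii), we suppose throughout that $\psi$ is not a multiple of a basis vector, so that every $W_j(x)$ is less than $1$. We order the bases so that $A_1=\max_jA_j\geq\Lambda/m$. It suffices to prove that
\begin{equation}\label{eq_goal}
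\Lambda=my,\qquad\text{and}\qquad W_1(x)=y\ \text{ whenever }\psi_1(x)\neq0.
\end{equation}
Indeed, \eqref{eq_goal} gives $A_1=\Lambda/m$. Then all the $A_j$ are equal, any basis may be placed first, and so $\psi$ is flat. Moreover, \eqref{eq_basic} then forces $(m-1)y=1$.

\subsection{The case $\rho>2$}
Let $\alpha:=1+\rho/2>2$, so that $y^2=N^{1-\alpha}$. Define $t_j\in[0,1]$ by
\[\sum_x\left(P_j(x)-\tfrac1N\right)^2=\left(1-\tfrac1N\right)t_j^2.\]
The diagonal parts of the operator $\psi\psi^\ast-I/N$ in the $m$ bases are its orthogonal projections onto pairwise orthogonal subspaces, for the Hilbert--Schmidt inner product. Bessel's inequality gives $\sum_jt_j^2\leq1$; this is the result of \cite{La90,WYM09} quoted above. We claim that
\begin{equation}\label{eq_chord}
A_j\leq y^2+(1-y^2)t_j^2,\quad\text{with strict inequality if }0<t_j<1.
\end{equation}
Summing \eqref{eq_chord} gives \eqref{eq_mub}. Equality then forces $t_j=1$ for some $j$, which means that $\psi$ is a multiple of a basis vector.

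The cases $t_j\in\{0,1\}$ of \eqref{eq_chord} are trivial, so let $t=t_j\in(0,1)$. Put $p_+:=(1+(N-1)t)/N$ and $p_-:=(1-t)/N$. The vector $(p_+,p_-,\dots,p_-)$ has the same sum and the same sum of squares as $P_j$. By Cauchy--Schwarz, $P_j(x)\leq p_+$ for all $x$. The third derivative of $s^\alpha$ is positive, so on $[0,p_+]$ this function lies below the quadratic which matches it at $p_+$ and is tangent to it at $p_-$. Hence $A_j\leq p_+^\alpha+(N-1)p_-^\alpha$. It remains to show that
\[R(t):=p_+^\alpha+(N-1)p_-^\alpha-y^2-(1-y^2)t^2\]
is negative on $(0,1)$. Note that $R(0)=R'(0)=R(1)=0$.

Let $\zeta:=tR'-2R$. Then $\zeta(0)=\zeta'(0)=0$, and $\zeta''=tR'''$ has the sign of $(N-1)^2p_+^{\alpha-3}-p_-^{\alpha-3}$. If $\alpha\geq3$, then $\zeta$ is strictly convex, hence positive on $(0,1)$. If $2<\alpha<3$ and $N\geq4$, then $\zeta$ is first convex and then concave, and
\[\zeta(1)=\alpha(1-1/N)-2(1-N^{1-\alpha}).\]
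As a function of $\alpha$, the right-hand side is convex and vanishes at $2$, where its derivative is $(N-1-2\log N)/N>0$. So $\zeta(1)>0$, and again $\zeta>0$ on $(0,1)$. Since $(R/t^2)'=\zeta/t^3$ and $R(1)=0$, we conclude that $R<0$ on $(0,1)$.

\subsection{The case $1\leq\rho\leq2$}\

{\it Step 1: Every $W_j(x)$ is less than $0.48$.}
Let $\beta:=(\rho-1)/(\rho+2)\leq1/4$. For $t\geq0$,
\[t^{1+\rho}+(\rho-1)t\leq\rho t^2+\beta\left(t^{2+\rho}-1-\tfrac{2+\rho}2(t^2-1)\right).\]
Indeed, the right-hand side minus the left-hand side vanishes at $t=1$ together with its first two derivatives, and its third derivative is $\rho(\rho^2-1)t^{\rho-2}(t-1)$.

Suppose that $w=W_j(x)\in[0.48,1)$, and take $a$ and $\Phi$ from Lemma \ref{lem_point}. The real part of $|\Phi|^\rho\Phi+(\rho-1)\Phi$ is at most the left-hand side above at $t=|\Phi|$. Averaging, we obtain
\[(\Lambda-w)a+\kappa(\rho-1)a\leq\kappa\rho+\beta(\Lambda-A_j-\kappa).\]
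Since $a\geq w>\beta$, we may replace $\Lambda$ by its lower bound $1+\kappa$. Using $A_j\geq a^{2+\rho}$, we get
\begin{equation}\label{eq_spike1}
a(1-w)\leq\beta(1-a^{2+\rho})+\kappa\rho(1-a).
\end{equation}
Let $\theta:=1/\rho\in[1/2,1]$. Then $a=w^\theta$, and
\[\beta(1-a^{2+\rho})=(1-\theta)\int_w^1s^{2\theta}\,ds\leq(1-\theta)\frac{1-w^2}2,\qquad\rho(1-a)=\int_w^1s^{\theta-1}\,ds\leq2(1-\sqrt w).\]
Dividing \eqref{eq_spike1} by $1-w$ and using $\kappa\leq1/4$ gives
\[w^\theta-(1-\theta)\frac{1+w}2\leq\frac1{2(1+\sqrt w)}.\]
The left-hand side increases with $\theta$, because $\log(1/w)<0.74\leq(1+w)/2$. So it is at least $\sqrt w-(1+w)/4$, which increases with $w$ and exceeds $0.32$ at $w=0.48$. The right-hand side is less than $0.3$. This is a contradiction.

\medskip
{\it Step 2: End of proof.}
Apply Lemma \ref{lem_point} at a point where $W_1$ attains its maximum $w$. Then $w\geq A_1$, so $\omega:=w/\Lambda$ lies in $[1/m,0.48)$. By H\"older's inequality, $\E|\Phi|^{1+\rho}\leq(\E|\Phi|^{2+\rho})^{1-1/\rho}$. Therefore
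\[(\Lambda-w)^\rho w\leq\kappa(\Lambda-A_1)^{\rho-1}\leq\kappa\Lambda^{\rho-1}(1-1/m)^{\rho-1}.\]
Since $1-\omega\leq1-1/m$ and $\rho\leq2$, this and \eqref{eq_basic} imply
\begin{equation}\label{eq_omega}
\omega(1-\omega)^2\leq\left(1-\frac1m\right)\frac\kappa{\Lambda^2}\leq\frac1m\left(1-\frac1m\right)^2.
\end{equation}
The function $s(1-s)^2$ increases on $[0,1/3]$ and decreases on $[1/3,1]$. It equals $0.128$ at $s=1/5$ and exceeds $0.129$ at $s=0.48$.

If $m=3$, then $\kappa\leq2/9$ and $\Lambda\geq1+\kappa$ bound the middle term of \eqref{eq_omega} by $12/121<0.1$, which is impossible. If $m\geq5$, then \eqref{eq_omega} forces $\omega=1/m$, with equality throughout. Hence $\Lambda=my$ and $w=A_1=y$, which gives \eqref{eq_goal}.

\subsection{The case $0<\rho<1$}
Let $n:=2/\rho$, so that $W_j(x)^n=P_j(x)$ and $y^n=N^{-1/2}$. Put
\[w_1:=\max\{1/2,\ 20^{-1/n}\}.\]

{\it Step 1: Every $W_j(x)$ is less than $w_1$.}
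Let
\[\delta:=\max_{t\geq0}t(1-\rho-t^\rho)=\rho\left(\frac{1-\rho}{1+\rho}\right)^{1+1/\rho}\leq\rho e^{-2-2\rho},\]
where we used $\log\frac{1+\rho}{1-\rho}\geq2\rho$. With $c:=1-\rho-2\delta$, we have
\[t|t^\rho-c|\leq\delta+(\rho+\delta)t^2,\qquad t\geq0.\]
For $t^\rho\geq c$, this follows from $t^{1+\rho}\leq(1-\rho)t+\rho t^2$ and $2t\leq1+t^2$. For $t^\rho<c$, it follows from the definition of $\delta$. Consequently,
\[\Re(|z|^\rho z)\leq c\,\Re z+\delta+(\rho+\delta)|z|^2,\qquad z\in\Co.\]

Suppose that $w=W_j(x)\in[w_1,1)$. Take $a$ and $\Phi$ from Lemma \ref{lem_point}, and average the last inequality with $z=a\Phi$. Since $\E z=\E|z|^2=a^2=w^n$, we obtain
\[w(\Lambda-w)\leq\kappa\big(1+\delta(w^{-n}-1)\big).\]
As $\Lambda\geq1+\kappa$, this gives $(1-w)(w-\kappa)\leq\kappa\delta(w^{-n}-1)$. As $\kappa\leq1/4$,
\[4w-1\leq\delta\,\frac{w^{-n}-1}{1-w}.\]
The left-hand side increases with $w$, and the right-hand side decreases by the convexity of $w^{-n}$. So the inequality also holds at $w_1$, and
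\begin{equation}\label{eq_19}
(4w_1-1)(1-w_1)\leq19\delta.
\end{equation}

If $w_1=1/2$, this is false, since $19\delta\leq19/(2e^3)<1/2$. Otherwise $w_1=20^{-\rho/2}>1/2$. Then $e^{-2\rho}\leq w_1^{4/3}$, because $\log20<3$. Using also $\sqrt{w_1}\log(1/w_1)\leq1-w_1$, we find
\[19\delta\leq\frac{38}{e^2\log20}\,w_1^{4/3}\log\frac1{w_1}\leq1.72\,w_1^{5/6}(1-w_1)<2w_1(1-w_1).\]
Since $2w_1\leq4w_1-1$, this again contradicts \eqref{eq_19}.

\medskip
{\it Step 2: A Hausdorff--Young estimate.}
As in Maassen--Uffink \cite{MU88}, we interpolate between the $\ell^2\to\ell^2$ and $\ell^1\to\ell^\infty$ bounds for the change from one basis to another. For $p:=2/(1+\rho)$ and $p'=2/(1-\rho)$, the Riesz--Thorin theorem bounds its $\ell^p\to\ell^{p'}$ norm by $N^{1/2-1/p}=y^2$.

The coefficients of $W_j\psi$ in the $j$-th basis have $\ell^p$ norm $1$. By \eqref{eq_EL}, the coefficients of $(\Lambda-W_1)\psi$ in the first basis therefore have $\ell^{p'}$ norm at most $\kappa$. Since $p'/2=1+\rho p'/2$, this is the case $s=p'$ of
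\begin{equation}\label{eq_HY}
\sum_xP_1(x)\big[W_1(x)(\Lambda-W_1(x))\big]^s\leq\kappa^s,\qquad1\leq s\leq p'.
\end{equation}
The remaining values of $s$ follow by Jensen's inequality.

\medskip
{\it Step 3: End of proof.} We distinguish three cases.

\smallskip
{\bf Case 1: $m=3$ and $w_1\leq2/3$.} Taking $s=1$ in \eqref{eq_HY} gives
\[\kappa\geq A_1(\Lambda-\tfrac23)\geq\tfrac13(1+\kappa)(\tfrac13+\kappa),\]
that is, $\kappa^2-\frac53\kappa+\frac13\leq0$. This is false for $\kappa\leq2/9$, so the case does not occur.

\smallskip
{\bf Case 2: $m\geq5$ and $w_1=1/2$.} Here $\rho\geq2/\log_220>0.46$, so we may take $s=3.7$ in \eqref{eq_HY}. Let $F(v):=(v(1-v))^s$. Its second derivative has the sign of $(s-1)(1-2v)^2-2v(1-v)$. So on $[0,1/2]$ the function $F$ is first strictly convex and then concave, and the convex part contains $[0,1/5]$.

Let $L$ be the tangent line to $F$ at $1/m$. Its value at $1/2$ is at most that of the tangent at $1/5$. Since $(25/16)^s>5.2>1+9s/8$, we get
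\[L(1/2)\leq(4/25)^s(1+9s/8)<4^{-s}=F(1/2).\]
Hence $F\geq L$ on $[0,1/2]$, with equality only at $1/m$. By Step 1, $W_1(x)/\Lambda\leq1/2$ for all $x$. Since $L$ is increasing, \eqref{eq_HY} gives
\[\left(\frac\kappa{\Lambda^2}\right)^s\geq\sum_xP_1(x)F\left(\frac{W_1(x)}\Lambda\right)\geq L\left(\frac{A_1}\Lambda\right)\geq L\left(\frac1m\right)=\left(\frac{m-1}{m^2}\right)^s.\]
By \eqref{eq_basic}, equality holds throughout, and \eqref{eq_goal} follows.

\smallskip
{\bf Case 3: $m=3$ and $w_1>2/3$, or $m\geq5$ and $w_1>1/2$.} Now $w_1=20^{-1/n}$. We have $y\leq1/3$ if $m=3$, and $y\leq1/4$ if $m\geq5$. So $w_1\geq2y$, and Lemma \ref{lem_line} applies with $k=n-1$.

The operators $Z_j:=(W_j/y)^n$ have eigenvalues $\sqrt NP_j(x)$, hence trace $\sqrt N$. By Step 1, Lemma \ref{lem_line} and Proposition \ref{prop_op},
\[m+\gamma\left(\frac\Lambda y-m\right)\leq\sum_{j,x}P_j(x)\,g\left(\Big(\frac{W_j(x)}y\Big)^n\right)=\sum_j\langle g(Z_j)\psi,\psi\rangle\leq\frac{1+\kappa}y\leq\frac\Lambda y.\]
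Since $\gamma>1$ and $\Lambda\geq my$, we conclude that $\Lambda=my$ and that equality holds throughout. The inequality in Lemma \ref{lem_line} is strict for $X\neq1$, so $W_j(x)=y$ whenever $P_j(x)>0$. This gives \eqref{eq_goal} and completes the proof of Theorem \ref{thm3}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec_thm12}

By \eqref{eq_dict}, we may apply Theorem \ref{thm3} with $m=q$, $N=q^d$, $\rho=r-2$ and $y=q^{-d(r-2)/4}$. The right-hand side of \eqref{eq_mub} is then that of \eqref{eq_main}.

\subsection{Proof of Theorem \ref{thm1}}
The condition $r\geq2+4/d$ means that $y\leq1/q$. If $\rho\leq2$, then (ii) holds, since $q=3$ or $q\geq5$. If $\rho>2$, then (i) holds: either $d=1$ and $\rho\geq4$, or $N\geq9$. As $(q-1)y<1$, the only maximizers are the multiples of the $b_{t,x}$, that is, the gaussians. \qed

\subsection{Proof of Theorem \ref{thm2}}
The condition $r\geq r_0$ means that $(q-1)y\leq1$, with equality exactly at $r_0$. Since $q\geq5$, either (i) or (ii) holds. Part (a) follows from Theorem \ref{thm3} and Lemma \ref{lem_flat}.

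For part (b), let $\theta:=(r-2)/(r_0-2)\in(0,1)$. Let $f$ be a unit vector and $u:=(f\sigma)^\vee$. Then $\sum|u|^2=q$. Part (a) gives $\sum|u|^{r_0}\leq q/(q-1)$, and $(q-1)^{-\theta}=y$. By H\"older's inequality,
\[\sum|u|^r\leq\Big(\sum|u|^2\Big)^{1-\theta}\Big(\sum|u|^{r_0}\Big)^\theta\leq qy.\]
Equality holds if and only if $f$ is a maximizer at $r_0$ and $|u|$ is constant on its support. For a gaussian, $|u|$ takes the two nonzero values $1$ and $q^{-d/2}$. So equality holds exactly when $Q$ is split and $f$ is a Knapp function. The best constant is attained by compactness, so the bound in (b) is strict when $Q$ is not split. \qed

\begin{thebibliography}{99}

\bibitem{Bh97} R. Bhatia, Matrix analysis. Grad. Texts in Math. {\bf 169}, Springer, New York, 1997.

\bibitem{BCF25} C. Biswas, E. Carneiro, T. C. Flock, D. Oliveira e Silva, B. Stovall, J. Tautges, {\it Sharp endpoint extension inequalities for the moment curve on finite fields.} arXiv:2508.08377.

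\bibitem{BCF26} C. Biswas, E. Carneiro, T. C. Flock, J. Madrid, D. Oliveira e Silva, B. Stovall, J. Tautges, {\it Sharp endpoint extension inequalities for the moment curve on finite fields II: an extremal property of the uniform distribution.} arXiv:2609.29882.

\bibitem{DS89} D. Donoho, P. Stark, {\it Uncertainty principles and signal recovery.} SIAM J. Appl. Math. {\bf 49} (1989), 906--931.

\bibitem{Fa61} L. D. Faddeev, {\it Scattering theory for a three-particle system.} Soviet Phys. JETP {\bf 12} (1961), 1014--1019.

\bibitem{Fo07} D. Foschi, {\it Maximizers for the Strichartz inequality.} J. Eur. Math. Soc. {\bf 9} (2007), 739--774.

\bibitem{FL12} R. L. Frank, E. H. Lieb, {\it Entropy and the uncertainty principle.} Ann. Henri Poincar\'e {\bf 13} (2012), 1711--1717.

\bibitem{GNOS26} F. Gon\c{c}alves, G. Negro, D. Oliveira e Silva, {\it Gaussians do not always maximize mixed-norm Strichartz inequalities for the Schr\"odinger equation.} arXiv:2609.11644.

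\bibitem{GI26} C. Gonz\'alez-Riquelme, T. Ismoilov, {\it Maximizers of the $L^2\to L^4$ Fourier extension inequality for cones in finite fields.} J. Funct. Anal. {\bf 291} (2026), 111478.

\bibitem{GOS24} C. Gonz\'alez-Riquelme, D. Oliveira e Silva, {\it Sharp extension inequalities on finite fields.} arXiv:2405.16647.

\bibitem{HT01} P. Harremo\"es, F. Tops\o e, {\it Inequalities between entropy and index of coincidence derived from information diagrams.} IEEE Trans. Inform. Theory {\bf 47} (2001), 2944--2960.

\bibitem{HZ06} D. Hundertmark, V. Zharnitsky, {\it On sharp Strichartz inequalities in low dimensions.} Int. Math. Res. Not. (2006), Art. ID 34080.

\bibitem{La90} U. Larsen, {\it Superspace geometry: the exact uncertainty relationship between complementary aspects.} J. Phys. A {\bf 23} (1990), 1041--1061.

\bibitem{Le26} M. Lewko, {\it A bilinear approach to the finite field restriction problem, II.} arXiv:2606.22882.

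\bibitem{MU88} H. Maassen, J. Uffink, {\it Generalized entropic uncertainty relations.} Phys. Rev. Lett. {\bf 60} (1988), 1103--1106.

\bibitem{MT04} G. Mockenhaupt, T. Tao, {\it Restriction and Kakeya phenomena for finite fields.} Duke Math. J. {\bf 121} (2004), 35--74.

\bibitem{Ra13} A. E. Rastegin, {\it Uncertainty relations for MUBs and SIC-POVMs in terms of generalized entropies.} arXiv:1303.4467.

\bibitem{Ra23} A. E. Rastegin, {\it Uncertainty relations in terms of generalized entropies derived from information diagrams.} arXiv:2305.18005.

\bibitem{Ro26} P. Ronda, {\it Sharp $L^2\to L^4$ extension inequality for quadratic surfaces in finite fields.} arXiv:2609.13023.

\bibitem{WF89} W. K. Wootters, B. D. Fields, {\it Optimal state-determination by mutually unbiased measurements.} Ann. Physics {\bf 191} (1989), 363--381.

\bibitem{WYM09} S. Wu, S. Yu, K. M\o lmer, {\it Entropic uncertainty relation for mutually unbiased bases.} Phys. Rev. A {\bf 79} (2009), 022104.

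\end{thebibliography}
\end{document}
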